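\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\title{A short proof of the stability of sine-Gordon breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that sine-Gordon breathers of any size and velocity are orbitally stable in $H^2\times H^1$, with a bound that is linear in the size of the perturbation. Alejo, Mu\~noz and Palacios obtained this statement under two spectral assumptions, which are not needed here. We use one real Darboux transformation, which is an explicit involution without singularities, and the implicit function theorem for a scalar Riccati equation. The only nondegeneracy condition follows from a pointwise inequality. The same transformation also gives a brief derivation of the elliptic system satisfied by the breather.
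\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The main one is to prove the stability theorem for sine-Gordon breathers of Alejo, Mu\~noz and Palacios \cite{AMP} by an elementary argument, and without its spectral hypotheses. The second is to recover, from the same formulas, the elliptic equations on which their proof is built.

\subsection{Setting of the problem}
We consider real solutions of the sine-Gordon (SG) equation
\begin{equation}\label{SG}
u_{tt}-u_{xx}+\sin u=0,\qquad (t,x)\in\R^2,
\end{equation}
and we write $\vec u=(u,u_t)$ and $X=H^2(\R)\times H^1(\R)$. From the standard Cauchy theory we need two facts. First, \eqref{SG} is globally well posed in $H^k\times H^{k-1}$ for every integer $k\ge1$. Second, by finite speed of propagation, a smooth solution on $\R^2$ with data in $X$ coincides with the solution in $C(\R;X)$ having those data.

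\subsection{Sine-Gordon breathers and their stability}

\begin{defn}[\cite{La,AMP}]
Let $v\in(-1,1)$, $\ga=(1-v^2)^{-1/2}$, $\bt\in(0,\ga)$ and $\al=\sqrt{\ga^2-\bt^2}$. The breather with shifts $x_1,x_2\in\R$ is
\begin{equation}\label{B}
B(t,x;x_1,x_2)=4\arctan\Big(\frac\bt\al\,\frac{\cos(\al y_1)}{\cosh(\bt y_2)}\Big),\qquad y_1=t-vx+x_1,\quad y_2=x-vt+x_2 .
\end{equation}
We set $\vec B=(B,B_t)$, where the time derivative is always taken with $x_1,x_2$ frozen.
\end{defn}

Following the approach of Alejo and Mu\~noz to the modified KdV equation \cite{AM}, it is shown in \cite{AMP} that $\vec B$ is a critical point of a conserved functional on $X$. Stability is then deduced from two assumptions on the Hessian, a fourth order matrix operator: its kernel is two-dimensional and separated from the positive spectrum, and it has exactly one negative eigenvalue. These assumptions are tested numerically there.

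Mu\~noz and Palacios \cite{MP} later proved unconditional stability in the energy space $H^1\times L^2$. As in \cite{AM1}, they connect the breather to zero by two complex B\"acklund transformations. The intermediate solution is a complex kink that blows up at a sequence of times. One must therefore show that the outcome of the two steps is real, and treat the times near blow-up by a separate argument. In weighted spaces, inverse scattering gives a full asymptotic description; see Chen, Liu and Lu \cite{CLL}.

\subsection{Main results}
Throughout, $\bt$ and $v$ are fixed, and all constants may depend on them.

\begin{thm}\label{MT}
There are $\eta_0,K_0>0$ with the following property. Let $0<\eta<\eta_0$, and let $\vec u\in C(\R;X)$ be a solution of \eqref{SG} such that
\begin{equation}\label{data}
\|\vec u(0)-\vec B(0,\cdot\,;0,0)\|_X<\eta .
\end{equation}
Then there are $x_1,x_2\in C^1(\R)$ such that
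\begin{equation}\label{concl}
\sup_{t\in\R}\Big(\|\vec u(t)-\vec B(t,\cdot\,;x_1(t),x_2(t))\|_X+|x_1'(t)|+|x_2'(t)|\Big)<K_0\eta .
\end{equation}
\end{thm}

This is \cite[Theorems 1.6 and 3.7]{AMP} with both assumptions removed. We bypass these assumptions and make no claim about the spectrum of the Hessian. Since one could also reach \eqref{concl} by combining the method of \cite{MP} with the functional of \cite{AMP}, the contribution of this paper lies in the proof, which uses no result of either work.

The general plan is to remove the breather, let the small remainder evolve, and put the breather back. It is due to Mizumachi and Pelinovsky \cite{MiP} for the NLS soliton, after the use of the Miura map by Merle and Vega \cite{MV}; see also \cite{HW,CP,KT}. The transformation is classical too. It is the composition of two B\"acklund transformations with conjugate parameters, which also appears in \cite{MP}, written in Darboux form \cite{La,MS}. Three observations make the proof short.
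\begin{enumerate}
\item In terms of a solution $\psi$ of the Lax system, the transformation is a single formula, real and regular for all times. It only multiplies $\psi$ by a positive function.
\item The ratio $w=\psi_1/\psi_2$ is therefore the same before and after the transformation. Both directions of the argument reduce to one scalar Riccati equation, and the nondegeneracy needed at the breather reduces to the sign condition \eqref{sign}.
\item The shifts can be read off the curve $\re w=0$, so no modulation theory is required.
\end{enumerate}

\begin{rem}
The statement in \cite{AMP} records only the dependence of the constants on $\bt$, but the coercivity constants in its proof also depend on $v$. This cannot be avoided. Take $\bt=1$ and $v\downarrow0$, so that $\al=\ga v\to0$, and consider the classical solution $U=4\arctan((t+\al^{-1})\sech x)$ of \eqref{SG}. At $t=0$ the explicit formulas give $\|U-B\|_{H^2}=O(\al)$ and $\|U_t\|_{H^1}+\|B_t\|_{H^1}=O(\al|\log\al|^{1/2})$. At $t=1/\al$ we have $U=\pi$ at the two points where $\cosh x=2/\al$. For any choice of shifts, $|B|\le4\arctan\frac12<\pi$ at one of these points.
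\end{rem}

Our second result is the variational characterization \cite[Theorems 1.5 and 3.3]{AMP}, originally proved by direct substitution. It is not used in the proof of Theorem \ref{MT}.

\begin{thm}\label{ELL}
Let $a=-\frac14+\bt^2+v^2(2\ga^4-\ga^2+\bt^2)$ and $b=4v(\ga^4-\bt^2)$. Then
\begin{equation}\label{ell1}
B_{txx}+\tfrac18B_t^3+\tfrac38B_x^2B_t-\tfrac14B_t\cos B=aB_t+\tfrac b2B_x
\end{equation}
and
\begin{equation}\label{ell2}
\begin{aligned}
&B_{xxxx}+\tfrac38(B_x^2+B_t^2)B_{xx}+\tfrac34B_tB_xB_{tx}+\tfrac18(5B_x^2-B_t^2)\sin B\\
&\qquad-\tfrac54B_{xx}\cos B+\tfrac14\sin B\cos B=a(B_{xx}-\sin B)+\tfrac b2B_{tx}.
\end{aligned}
\end{equation}
\end{thm}

\subsection{Organization of this paper}
Section \ref{S2} contains the algebra. In Section \ref{S3} we solve the Riccati equation near the breather and near zero, and prove Theorem \ref{MT}. Section \ref{S4} contains the proof of Theorem \ref{ELL}.

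\section{The sine-Gordon breather as a Darboux transform}\label{S2}

\subsection{Preliminaries}
Set $D_\pm=\partial_x\pm\partial_t$, so that \eqref{SG} reads $D_+D_-u=\sin u$. For a smooth real function $u$ on $\R^2$ and $\la\in\C\setminus\R$, the Lax system \cite{AKNS,FT} for $\psi=(\psi_1,\psi_2)^T:\R^2\to\C^2$ is
\begin{equation}\label{Lax}
D_\pm\psi=A_\pm\psi,\qquad
A_\pm=\begin{pmatrix}\pm\frac i4D_\pm u&\frac12\la^{\pm1}e^{\mp iu/2}\\[3pt] \frac12\la^{\pm1}e^{\pm iu/2}&\mp\frac i4D_\pm u\end{pmatrix}.
\end{equation}
We call $(u,\la,\psi)$ a \emph{Lax triple} if $\psi$ is a smooth, nowhere vanishing solution of \eqref{Lax}. Multiplying out, one finds
\[
D_-A_+-D_+A_-+[A_+,A_-]=\tfrac i2(D_+D_-u-\sin u)\operatorname{diag}(1,-1).
\]
Hence the function $u$ in a Lax triple solves \eqref{SG}. Conversely, if $u$ is a smooth solution of \eqref{SG}, the linear system \eqref{Lax} is compatible, and every nonzero value of $\psi(0,0)$ determines a Lax triple.

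\subsection{The transformation}
Given a Lax triple, let
\[
\kappa=\frac{\re\la}{\im\la},\qquad h=\frac{|\psi_2|^2-|\psi_1|^2}{|\psi|^2},\qquad
\Delta=\la|\psi_2|^2-\bar\la|\psi_1|^2=i(\im\la)|\psi|^2(1-i\kappa h).
\]
Note that $\Delta$ never vanishes. The \emph{transform} of $(u,\la,\psi)$ is
\begin{equation}\label{DT}
\tilde u=u+4\arctan(\kappa h),\qquad\tilde\la=-\bar\la,\qquad\tilde\psi=\psi/|\Delta| .
\end{equation}

\begin{lem}\label{Darboux}
The transform of a Lax triple is a Lax triple. Transforming a second time gives back $u$ and $\la$.
\end{lem}

\begin{proof}
The second expression for $\Delta$ gives
\[
e^{i(\tilde u-u)/2}=-\frac{\bar\Delta}{\Delta},\qquad \frac{D_+\Delta}{\Delta}=D_+\log|\Delta|-\frac i4D_+(\tilde u-u).
\]
Put $m=e^{iu/2}\psi_1\bar\psi_2$. By \eqref{Lax}, $D_+|\psi_1|^2=\re(\la\bar m)$ and $D_+|\psi_2|^2=\re(\la m)$, so $D_+\Delta=\frac12(\la^2-\bar\la^2)m$. Therefore
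\begin{align*}
|\Delta|\big(D_+-\tfrac i4D_+\tilde u\big)\tilde\psi_1
&=\frac\la2e^{-iu/2}\psi_2-\psi_1\frac{D_+\bar\Delta}{\bar\Delta}
=\frac{e^{-iu/2}\psi_2}{2\bar\Delta}\big[\la\bar\Delta+(\la^2-\bar\la^2)|\psi_1|^2\big],\\
|\Delta|\big(D_++\tfrac i4D_+\tilde u\big)\tilde\psi_2
&=\frac\la2e^{iu/2}\psi_1-\psi_2\frac{D_+\Delta}{\Delta}
=\frac{e^{iu/2}\psi_1}{2\Delta}\big[\la\Delta-(\la^2-\bar\la^2)|\psi_2|^2\big].
\end{align*}
The two brackets equal $\bar\la\Delta$ and $\bar\la\bar\Delta$. The right-hand sides are thus $\frac12\tilde\la e^{-i\tilde u/2}\psi_2$ and $\frac12\tilde\la e^{i\tilde u/2}\psi_1$, which is the $D_+$ equation for the transform. The $D_-$ equation follows from the substitution
\begin{equation}\label{subst}
(D_+,u,\la)\longmapsto(D_-,-u,1/\la).
\end{equation}
Indeed, this turns $A_+$ into $A_-$ and $(\tilde u,\tilde\la)$ into $(-\tilde u,1/\tilde\la)$, and it multiplies $|\Delta|$ by a constant. Finally, \eqref{DT} preserves $h$ and changes the sign of $\kappa$, which proves the last assertion.
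\end{proof}

To obtain the breather, set
\[
\zeta=\bt y_2+i\al y_1,\qquad \la_0=(1-v)(\bt+i\al),\qquad \mu=\zeta_x=\bt-i\al v,\qquad \nu=\zeta_t=-\bt v+i\al .
\]
Since $(1-v^2)(\al^2+\bt^2)=1$, we have $D_\pm\zeta=\la_0^{\pm1}$. It follows that
\begin{equation}\label{vac}
(0,\la_0,\chi^0),\qquad \chi^0=\big(\sinh\tfrac\zeta2,\cosh\tfrac\zeta2\big)^T,
\end{equation}
is a Lax triple. Here $\kappa=\bt/\al$, and $2|\chi_2^0|^2$, $2|\chi_1^0|^2$ equal $\cosh(\bt y_2)\pm\cos(\al y_1)$, so $h=\cos(\al y_1)/\cosh(\bt y_2)$. Thus \emph{the transform of \eqref{vac} is $(B,-\bar\la_0,\chi^0/|\Delta|)$.}

\subsection{Riccati form}
Where $\psi_2\neq0$, the ratio $w=\psi_1/\psi_2$ satisfies
\begin{equation}\label{Ric}
w_x=\tfrac i2u_tw+R_+,\qquad w_t=\tfrac i2u_xw+R_-,
\end{equation}
with
\[
R_\pm(u,\la,w)=\frac\la4\big(e^{-iu/2}-e^{iu/2}w^2\big)\pm\frac1{4\la}\big(e^{iu/2}-e^{-iu/2}w^2\big).
\]
Directly from the definitions and \eqref{Lax},
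\begin{equation}\label{ids}
\la\,\partial_\la R_+=R_-,\qquad \tfrac i2u_t+\partial_wR_+=-2\,\partial_x\psi_2/\psi_2 .
\end{equation}
Let $\Theta(\la,s)=4\arctan\big(\kappa\frac{1-s}{1+s}\big)$. Then $\tilde u=u+\Theta(\la,|w|^2)$, and $(|w|^2)_t=2\re(\bar wR_-)$ by \eqref{Ric}. So, at a time when $\psi_2$ has no zero, the pair $(\tilde u,\tilde u_t)$ equals
\[
\mathcal T(\vec u,\la,w):=\vec u+\Big(\Theta(\la,|w|^2),\ 2\,\partial_s\Theta(\la,|w|^2)\re\big(\bar wR_-(u,\la,w)\big)\Big).
\]
We also introduce
\[
\mathcal G(\vec u,\la,w):=w_x-\tfrac i2u_tw-R_+(u,\la,w).
\]

We regard $\mathcal T$ and $\mathcal G$ as maps of $\vec u\in X$, $\la\in\C\setminus\R$ and $w\in\mathcal W:=\tanh+H^2(\R;\C)$. The expressions $\Theta$ and $R_\pm$ are smooth, and they vanish when $u=0$ and $w^2=1$. By the usual composition rules in $H^2(\R)$, the maps $\mathcal T$ and $\mathcal G$ are $C^1$ in the real sense, with values in $X$ and $H^1(\R;\C)$ respectively. Moreover, $\mathcal T$ is Lipschitz on bounded sets when $\la$ stays near $\la_0$ or near $-\bar\la_0$.

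Uniqueness for the first equation in \eqref{Ric} has the following consequence.
\begin{itemize}
\item[(U)] Let $(u,\la,\psi)$ be a Lax triple, and let $w\in\mathcal W$ solve $\mathcal G(\vec u(t),\la,w)=0$ for some $t$. If $\psi_1/\psi_2=w$ at one point $(t,x)$, then $\psi_2\ne0$ and $\psi_1/\psi_2=w$ on all of $\{t\}\times\R$.
\end{itemize}

Finally, the ratios associated with \eqref{vac} are translates of
\[
w_\theta(x)=\tanh\frac{\mu x+i\theta}2 .
\]
We only use $|\theta|\le\pi/2$. In this range $w_\theta$ has no pole on $\R$, and $\theta\mapsto w_\theta$ is a smooth curve in $\mathcal W$. Writing $\vec B^0=\vec B(0,\cdot\,;0,0)$, we obtain from Lemma \ref{Darboux}
\begin{equation}\label{base}
\mathcal G(0,\la_0,w_\theta)=0,\qquad \mathcal G(\vec B^0,-\bar\la_0,w_0)=0,\qquad \mathcal T(\vec B^0,-\bar\la_0,w_0)=0 .
\end{equation}

\section{Stability analysis}\label{S3}

\subsection{A first order linear operator}

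\begin{lem}\label{lin}
Let $c\in C^1(\R;\C)$ have a bounded derivative and limits $\pm c_\infty$ at $\pm\infty$. Put $g(x)=\exp\int_0^xc$.
\begin{enumerate}
\item If $\re c_\infty<0$, then $z\mapsto(z'-cz,z(0))$ is an isomorphism from $H^2$ onto $H^1\times\C$.
\item If $\re c_\infty>0$, then $z\mapsto z'-cz$ is an isomorphism from $H^2$ onto $\{f\in H^1:\int_\R f/g=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The solutions of $z'-cz=f$ are $z=g\,\big(z(0)+\int_0^xf/g\big)$. In case (1), $g$ decays exponentially, and for some $\delta>0$ we have $|g(x)/g(y)|\lesssim e^{-\delta|x-y|}$ whenever $y$ lies between $0$ and $x$.

In case (2), $1/g$ decays exponentially, so a bounded solution must satisfy
\[
z=g\int_{-\infty}^xf/g=-g\int_x^\infty f/g .
\]
These formulas agree exactly when $\int_\R f/g=0$. Using the first for $x<0$ and the second for $x>0$, we have the same bound on $g(x)/g(y)$ as before.

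In both cases Young's inequality bounds $z$ in $L^2$, and the equation then bounds it in $H^2$.
\end{proof}

\subsection{The Riccati equation near the breather}

\begin{prop}\label{down}
If $\vec u\in X$ and $\ve=\|\vec u-\vec B^0\|_X$ is small, there are $\la\in\C\setminus\R$ and $w\in\mathcal W$ with
\[
\mathcal G(\vec u,\la,w)=0,\qquad|\la+\bar\la_0|+\|w-w_0\|_{H^2}\lesssim\ve .
\]
\end{prop}

\begin{proof}
By \eqref{base} and the implicit function theorem, it suffices to show that the derivative of $\mathcal G$ in $(w,\la)$ at $(\vec B^0,-\bar\la_0,w_0)$ is an isomorphism from $H^2\times\C$ onto $H^1$.

We use the Lax triple $(B,\la,\psi)=(B,-\bar\la_0,\chi^0/|\Delta|)$ with $x_1=x_2=0$. Its ratio is $w=\tanh(\zeta/2)$, and all functions below are evaluated at $t=0$. By \eqref{ids}, the derivative in question is
\[
(z,\ell)\longmapsto z'-cz-\ell\la^{-1}R_-,\qquad c=\tfrac i2B_t+\partial_wR_+=-2\,\partial_x\psi_2/\psi_2 .
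\]
The first formula for $c$ shows that $c\to\mp\frac12(\la+\la^{-1})=\pm\bar\mu$ at $\pm\infty$, so Lemma \ref{lin}(2) applies. The second shows that $1/g$ is a constant multiple of $\psi_2^2$. We are left to prove that $\int_\R\psi_2^2R_-\,dx\neq0$.

Since $w_x=\frac\mu2\sech^2(\zeta/2)$, we have
\[
\psi_2^2=\frac{\cosh^2(\zeta/2)}{|\Delta|^2}=\mu\rho\,\bar w_x,\qquad \rho:=\frac1{2|\Delta|^2|w_x|^2}>0 .
\]
By \eqref{Ric}, $R_-=w_t-\frac i2B_xw$, and $w_t=(\nu/\mu)w_x$. Hence
\begin{equation}\label{sign}
\im(\bar w_xR_-)=\frac{\al\bt(1-v^2)}{|\mu|^2}\,|w_x|^2-\frac14B_x\,(|w|^2)_x>0 ,
\end{equation}
because $B=\Theta(\la_0,|w|^2)$ is a decreasing function of $|w|^2$. Thus $\mu^{-1}\int_\R\psi_2^2R_-\,dx$ has positive imaginary part.
\end{proof}

\subsection{The Riccati equation and the dynamics near zero}

\begin{prop}\label{up}
If $\vec r\in X$ and $\ve=\|\vec r\,\|_X+|\la-\la_0|$ is small, then for every $|\theta|\le\pi/2$ there is $w\in\mathcal W$ with
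\[
\mathcal G(\vec r,\la,w)=0,\qquad w(0)=w_\theta(0),\qquad\|w-w_\theta\|_{H^2}\lesssim\ve .
\]
The constants do not depend on $\theta$.
\end{prop}

\begin{proof}
Apply the implicit function theorem to $\big(\mathcal G(\vec r,\la,w),\,w(0)-w_\theta(0)\big)$, with parameters $(\vec r,\la,\theta)$. At $(\vec r,\la,w)=(0,\la_0,w_\theta)$ this map vanishes, and its derivative in $w$ is $z\mapsto(z'+\mu w_\theta z,z(0))$. This is an isomorphism by Lemma \ref{lin}(1). Uniformity follows from the compactness of $[-\pi/2,\pi/2]$.
\end{proof}

\begin{lem}\label{zero}
Let $r$ be a smooth solution of \eqref{SG}. If $\ve=\|\vec r(0)\|_X$ is small, then $\sup_{t\in\R}\|\vec r(t)\|_X\lesssim\ve$.
\end{lem}

\begin{proof}
The energy $\int\frac12(r_t^2+r_x^2)+(1-\cos r)$ is conserved, and $1-\cos r\ge r^2/4$ for $|r|\le1$. A continuity argument gives $\|\vec r(t)\|_{H^1\times L^2}\lesssim\ve$ for all $t$.

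Fix a sign and put $p=D_\pm r$. Then $D_\mp p=\sin r$, so $D_\mp D_\pm p=p\cos r$ and
\[
D_\mp\big((D_\pm p)^2-\tfrac14p^4\big)=2p\,(D_\pm p)\cos r-p^3\sin r=D_\pm(p^2\cos r).
\]
Since $D_\pm p=2p_x-\sin r$, both differentiated quantities lie in $C(\R;L^1)$. Therefore
\[
\int_\R\Big((2p_x-\sin r)^2-\tfrac14p^4+p^2\cos r\Big)dx
\]
is conserved, and it is $O(\ve^2)$ at $t=0$. Using $\int p^4\le\|p\|_{L^2}^3\|p_x\|_{L^2}$, we get $\|p_x\|_{L^2}^2\lesssim\ve^2+\ve^3\|p_x\|_{L^2}$, that is, $\|p_x\|_{L^2}\lesssim\ve$. The two signs together control $r_{xx}$ and $r_{tx}$.
\end{proof}

\subsection{Proof of the Main Theorem}
Assume \eqref{data} with $\eta$ small. In Steps 1--3 we also suppose that the data belong to every $H^k$, so that $u$ is smooth.

\medskip\noindent\emph{Step 1. Removing the breather.}
Proposition \ref{down}, applied to $\vec u(0)$, gives a pair $(\la_*,w_*)$ within $O(\eta)$ of $(-\bar\la_0,w_0)$. Let $(u,\la_*,\psi)$ be the Lax triple with $\psi(0,0)=(w_*(0),1)^T$, and let $(r,\la,\chi)$ be its transform. By Lemma \ref{Darboux}, $r$ is a smooth solution of \eqref{SG}, and $u$ is recovered by transforming $(r,\la,\chi)$.

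By (U), $\vec r(0)=\mathcal T(\vec u(0),\la_*,w_*)$. This is $O(\eta)$ in $X$, by \eqref{base} and the Lipschitz property of $\mathcal T$. Lemma \ref{zero} now yields
\begin{equation}\label{small}
|\la-\la_0|+\sup_{t\in\R}\|\vec r(t)\|_X\lesssim\eta .
\end{equation}

\medskip\noindent\emph{Step 2. The shifts.}
Consider the closed set $\Sigma=\{(t,x):\re(\chi_1\bar\chi_2)=0\}$. On $\Sigma$ we have $|\chi_2\pm\chi_1|=|\chi|\neq0$. So $\Gamma=(\chi_2+\chi_1)/(\chi_2-\chi_1)$ is smooth near $\Sigma$, and there $\Sigma$ is the level set $|\Gamma|=1$. By \eqref{small}, the functions $r,r_x,r_t$ are uniformly $O(\eta)$, so the matrices $A_\pm$ of the triple $(r,\la,\chi)$ equal $\frac12\la_0^{\pm1}\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)+O(\eta)$. Hence $D_\pm\Gamma/\Gamma=\la_0^{\pm1}+O(\eta)$ on $\Sigma$, that is,
\begin{equation}\label{Gam}
\Gamma_x/\Gamma=\bt-i\al v+O(\eta),\qquad\Gamma_t/\Gamma=-\bt v+i\al+O(\eta)\qquad\text{on }\Sigma .
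\end{equation}

At $t=0$ we have $\chi_1/\chi_2=w_*$. Since $\re w_0$ has the sign of $x$, the function $\re w_*$ vanishes at some $\xi(0)\in(-1,1)$. By the real parts of \eqref{Gam} and the implicit function theorem, this point continues to a smooth curve $(t,\xi(t))\in\Sigma$ with $\xi'=v+O(\eta)$. The curve exists for all $t$, because its speed is bounded and $\Sigma$ is closed.

Write $\Gamma(t,\xi(t))=e^{i\theta(t)}$ with $\theta$ smooth and $|\theta(0)|\le\pi$. The imaginary parts of \eqref{Gam} give $\theta'=\al(1-v\xi')+O(\eta)$. Define
\[
x_1(t)=\frac{\theta(t)}\al-t+v\xi(t),\qquad x_2(t)=vt-\xi(t).
\]
Then $|x_1'|+|x_2'|\lesssim\eta$ and $|x_1(0)|+|x_2(0)|\lesssim1$. With these shifts,
\begin{equation}\label{zeta}
\zeta\big(t,x+\xi(t)\big)=\mu x+i\theta(t).
\end{equation}

\medskip\noindent\emph{Step 3. Restoring the breather.}
Fix $t$ and write $\xi=\xi(t)$, $\theta=\theta(t)$. The replacement $(u,r,\chi_1,\chi_2)\mapsto(-u,-r,\chi_2,\chi_1)$ respects \eqref{Lax} and \eqref{DT}. It changes $\Gamma$ into $-\Gamma$, hence $\theta$ into $\theta+\pi$ and $B$ into $-B$. Since only the class of $\theta$ modulo $2\pi$ matters, we may assume $|\theta|\le\pi/2$. At the point $(t,\xi)$ we then have
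\[
\frac{\chi_1}{\chi_2}=\frac{\Gamma-1}{\Gamma+1}=w_\theta(0).
\]
Let $w$ be the function given by Proposition \ref{up} for $\vec r(t,\cdot+\xi)$, $\la$ and $\theta$. By (U), $w=(\chi_1/\chi_2)(t,\cdot+\xi)$. Now $u$ is obtained by transforming $(r,\la,\chi)$, and $B$ by transforming \eqref{vac}. In view of \eqref{zeta},
\[
\vec u(t,\cdot+\xi)=\mathcal T\big(\vec r(t,\cdot+\xi),\la,w\big),\qquad
\vec B\big(t,\cdot+\xi;x_1(t),x_2(t)\big)=\mathcal T(0,\la_0,w_\theta).
\]
The arguments of $\mathcal T$ differ by $O(\eta)$, by \eqref{small} and Proposition \ref{up}, and they stay in a fixed bounded set. The left-hand sides therefore differ by $O(\eta)$ in $X$, uniformly in $t$. This proves \eqref{concl} for smooth data.

\medskip\noindent\emph{Step 4. General data.}
Approximate $\vec u(0)$ in $X$ by smooth data satisfying \eqref{data}. The corresponding solutions converge to $\vec u(t)$ in $X$ for each $t$. By the Arzel\`a--Ascoli theorem, a subsequence of the shifts converges locally uniformly to functions with Lipschitz constant $O(\eta)$, and the bound on $\|\vec u-\vec B\|_X$ passes to the limit. Convolution with a fixed mollifier makes these shifts smooth, keeps their Lipschitz constant, and moves them by $O(\eta)$. As $\vec B(t,\cdot\,;x_1,x_2)\in X$ is Lipschitz in $(x_1,x_2)$, uniformly in $t$, we obtain \eqref{concl} after enlarging $K_0$. \qed

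\section{Variational characterization}\label{S4}

We prove Theorem \ref{ELL} using the classical equations for squared eigenfunctions. Take the Lax triple $(B,\la,\psi)$ with $\la=-\bar\la_0$ and $\psi$ a positive constant multiple of $\chi^0/|\Delta|$, normalized so that
\[
\sigma:=\psi_1\psi_2=\frac{4\al\bt\sinh\zeta}{\al^2\cosh^2(\bt y_2)+\bt^2\cos^2(\al y_1)} .
\]
By \eqref{B}, the derivatives of $B$ with respect to $\re\zeta$ and $\im\zeta$ are $-\re\sigma$ and $-\im\sigma$. Since $\overline{D_\pm\zeta}=-\la^{\pm1}$, this gives
\begin{equation}\label{DB}
D_\pm B=\re(\la^{\pm1}\sigma).
\end{equation}
Put $p=D_+B$, $f_1=e^{iB/2}\psi_1^2$, $f_2=e^{-iB/2}\psi_2^2$ and $\tau=\frac\la{2i}(f_1-f_2)$. From \eqref{Lax},
\[
D_+\sigma=\tfrac\la2(f_1+f_2),\qquad D_+f_1=ipf_1+\la\sigma,\qquad D_+f_2=-ipf_2+\la\sigma,
\]
and consequently
\[
D_+\tau=p\,D_+\sigma,\qquad D_+^2\sigma+p\tau=\la^2\sigma .
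\]
Multiply these two equations by $\la$ and take real parts. The first gives $\re(\la\tau)=\frac12p^2$, because both sides vanish at infinity along the lines $x-t=\text{const}$. The second then gives $D_+^2p+\frac12p^3=\re(\la^3\sigma)$. The substitution \eqref{subst}, together with $\psi\mapsto i\psi$, gives the analogous identity for $D_-$. Since $\la^3=2\re(\la^2)\la-|\la|^4\la^{-1}$, and likewise for $1/\la$, we conclude from \eqref{DB} that
\begin{equation}\label{pm}
D_\pm^3B+\tfrac12(D_\pm B)^3=2(1\mp v)^2(\bt^2-\al^2)D_\pm B-(1\mp v)^4\ga^4D_\mp B .
\end{equation}

Subtract the two identities \eqref{pm} and divide by $8$. By \eqref{SG}, $(D_+^3-D_-^3)B=8B_{txx}-2B_t\cos B$, so we obtain \eqref{ell1} with
\[
a=\tfrac12(1+v^2)(\bt^2-\al^2)+\tfrac14(1+6v^2+v^4)\ga^4,\qquad
\tfrac b2=-v(\bt^2-\al^2)+v(1+v^2)\ga^4 .
\]
These are the stated constants, because $\al^2=\ga^2-\bt^2$ and $(1-v^2)\ga^2=1$. Finally, as observed in \cite{AMP}, differentiating \eqref{ell1} in time and substituting $B_{tt}=B_{xx}-\sin B$ gives \eqref{ell2}. \qed

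\end{document}
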